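\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}

\newcommand{\oi}{\mathcal{O}}
\newcommand{\boi}{\partial\mathcal{O}}
\newcommand{\ideal}{\mathfrak{a}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BBD}{\mathrm{BBD}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ch}{ch}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{Claim #1.} #2\par\smallskip\noindent\textit{Proof.}}

\title[The complexity of border basis detection]{The complexity of border basis detection:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Border basis detection (BBD) asks whether a given set of polynomials is, for some order ideal, a border basis of the ideal it generates. Ananth and Dukkipati proved that BBD is NP-complete, using degree $8$, three terms per polynomial and an unbounded number of indeterminates. We classify the problem under all bounds on these three parameters. It is NP-complete for trinomials in two indeterminates, for binomials in three indeterminates, and for binomials of degree at most three. Every case that contains none of these is in P. Under the exponential time hypothesis we find the optimal exponent of the running time in each hard case. We also classify the counting problem, and show that BBD is NP-hard for ideals of distinct points in the plane.
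\end{abstract}

\maketitle

\section{Introduction}

\noindent A Gr\"obner basis describes a polynomial ideal by means of a term order. For zero-dimensional ideals, border bases replace the term order by an order ideal, that is, a finite set of terms closed under division. There are more order ideals than those arising from term orders, and this freedom is useful when the coefficients are inexact. It also makes a suitable order ideal harder to find.

Border bases go back to the work of Auzinger and Stetter~\cite{AS} on polynomial systems. Criteria for being a border basis with respect to a given order ideal are due to Mourrain~\cite{Mou} and to Kehrein and Kreuzer~\cite{KK}. Braun and Pokutta~\cite{BP} described all order ideals that support a border basis of a given ideal, and proved that finding one of maximum weight is NP-hard.

The detection problem for Gr\"obner bases was posed by Gritzmann and Sturmfels~\cite{GS} and proved NP-hard by Sturmfels and Wiegelmann~\cite{SW}. For a fixed number of indeterminates only polynomially many term orders have to be examined~\cite{GS}; see~\cite{AD11} for the zero-dimensional case. Ananth and Dukkipati~\cite{AD10,AD12} introduced border basis detection (BBD) and proved that it is NP-complete. The instances in~\cite{AD10} have degree $8$ and at most three terms per polynomial. Their number of indeterminates grows with the input, and their only zero is the origin.

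We determine which of these features are needed. Write $\BBD(n,d,s)$ for the problem with at most $n$ indeterminates, degree at most $d$ and at most $s$ terms per polynomial, where $\infty$ means no bound. Theorem~\ref{main} shows that the minimal NP-complete cases are
\[
\BBD(2,\infty,3),\qquad \BBD(3,\infty,2),\qquad \BBD(\infty,3,2),
\]
and that every case containing none of them is in P. Thus, in contrast with Gr\"obner bases, fixing the number of indeterminates does not help. For $\nu$ polynomials we solve $\BBD(n,d,s)$ in time $2^{O(\nu^{1-1/d})}$, up to a polynomial factor. Under the exponential time hypothesis the exponent $1-1/d$ is optimal in every hard case. The same theorem classifies the problem of counting the order ideals. Theorem~\ref{radical} shows that BBD stays NP-hard for radical ideals in two indeterminates.

We take three devices from~\cite{AD10}: including all terms of the top degree in the input, encoding choices by sums of terms, and using the fact that a border term must have a child in the order ideal. Other borrowed ideas are credited where they are used.

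In \S\ref{prelim} we recall border bases. In \S\ref{result} we give the algorithms, then the reductions and their correctness, and finally the extension to radical ideals.

\section{Border Bases}\label{prelim}

\noindent Let $P=\mathbb{F}[x_1,\dots,x_N]$, where $\mathbb{F}$ is a field. A \emph{term} is a product of powers of the indeterminates. We write $\T_e$ and $\T_{\le e}$ for the sets of terms of degree $e$ and of degree at most $e$. The set of terms occurring in a set $\F$ of polynomials is $\Supp(\F)$. If $t=x_it'$, then $t'$ is a \emph{child} of $t$ and $t$ is a \emph{parent} of $t'$. The set of children of $t$ is $\ch(t)$. We put $[q]=\{1,\dots,q\}$.

\begin{mydef}
An \emph{order ideal} is a finite non-empty set $\oi$ of terms that contains all divisors of its elements. Its \emph{border} $\boi$ consists of the terms outside $\oi$ that have a child in $\oi$.
\end{mydef}

\noindent The set $\oi\cup\boi$ is again an order ideal.

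\begin{mydef}
An \emph{$\oi$-border prebasis} is a set $\{g_b: b\in\boi\}$ in which each $g_b-b$ is a linear combination of terms of $\oi$. It is an \emph{$\oi$-border basis} of the ideal $\ideal$ that it generates if $\oi$ is a vector space basis of $P/\ideal$.
\end{mydef}

\noindent For a prebasis, the span of $\oi$ in $P/\ideal$ contains $1$ and is closed under multiplication by each $x_i$. So $\oi$ spans $P/\ideal$, and
\begin{equation}\label{dim}
\text{a prebasis is a border basis if and only if }\dim P/\ideal=|\oi|.
\end{equation}
We also use the Buchberger criterion for border bases.

\begin{theorem}[\cite{KK}]\label{buch}
An $\oi$-border prebasis is a border basis if and only if its $\mathbb{F}$-linear span contains $x_ig_b-x_jg_{b'}$ whenever $x_ib=x_jb'$, and contains $x_ig_b-g_{b'}$ whenever $x_ib=b'$.
\end{theorem}

\section{Result}\label{result}

\noindent The problem BBD is the following.
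\begin{quote}
Given a finite set $\F\subset P$, decide whether there is an order ideal $\oi$ such that $\F$ is an $\oi$-border basis of $\langle\F\rangle$.
\end{quote}
We call such an $\oi$ a \emph{solution} of $\F$. If $\F$ is an $\oi$-border prebasis, we call $\oi$ a \emph{presolution}.

As in~\cite{AD10}, a polynomial is given by its non-zero coefficients and its exponent vectors. Throughout, $\nu=|\F|$ and $L$ is the length of the input. The algorithms allow binary exponents, and the hardness results hold with unary exponents. We take $\mathbb{F}$ to be $\mathbb{Q}$ or a fixed finite field. The reductions in \S\ref{reduction} use only the coefficient $1$ and are valid over every field.

We reduce from a CNF formula $\I$ with $m$ clauses, each having two or three literals, in which every variable occurs. Satisfiability of such formulas is NP-complete. Counting their satisfying assignments is \#P-complete, even if all clauses have two literals~\cite{Val}. By the sparsification lemma~\cite{IPZ}, the exponential time hypothesis (ETH) is equivalent to the statement that, for some $\delta_0>0$, satisfiability cannot be decided in time $O(2^{\delta_0m})$.

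If $N=1$, then $\F$ has a solution exactly when it consists of one monic polynomial of positive degree, and the solution is unique. From now on $N\ge2$. We use the following notation.
\begin{itemize}
\item $D$ is the set of all divisors of terms in $\Supp(\F)$.
\item $D^\circ$ is the set of terms all of whose parents lie in $D$.
\item An \emph{$x_i$-column} is a maximal subset of $D$ whose terms differ only in the exponent of $x_i$.
\end{itemize}

\begin{lemma}\label{closure}
If $\oi$ is a presolution, then $\oi\cup\boi=D$ and $|D|\le\nu^2$.
\end{lemma}
\begin{proof}
The order ideal $\oi\cup\boi$ contains $\Supp(\F)$, so it contains $D$. Conversely, $\boi\subseteq\Supp(\F)$, and each $t\in\oi$ divides a border term $x_1^jt$.

The highest term of a column has a parent outside $D$, so it lies in $\boi$. Hence there are at most $\nu$ columns in each direction. The terms of an $x_1$-column lie in distinct $x_2$-columns, so each $x_1$-column has at most $\nu$ terms.
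\end{proof}

We can therefore generate $D$ from $\Supp(\F)$ by repeatedly taking children, and reject the input if more than $\nu^2$ terms appear. All our algorithms begin with this step, which takes polynomial time.

\begin{lemma}\label{conditions}
A set $\oi\subseteq D$ is a presolution if and only if the following hold.
\begin{enumerate}
\item[(C1)] $1\in\oi$, and $\ch(t)\subseteq\oi$ for all $t\in\oi$.
\item[(C2)] $\oi\subseteq D^\circ$.
\item[(C3)] Every $t\in D\setminus\{1\}$ has a child in $\oi$.
\item[(C4)] Every polynomial of $\F$ has exactly one term outside $\oi$.
\item[(C5)] Every term of $D\setminus\oi$ occurs in exactly one polynomial of $\F$, and has coefficient $1$ there.
\end{enumerate}
\end{lemma}
\begin{proof}
Conditions (C1)--(C3) say that $\oi$ is an order ideal with border $D\setminus\oi$. Given this, (C4) and (C5) say that $\F$ is an $\oi$-border prebasis. By Lemma~\ref{closure} every presolution has border $D\setminus\oi$.
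\end{proof}

If the input polynomials may be rescaled, one drops the requirement on the coefficient from (C5). All results below hold for that variant with the same proofs.

\begin{lemma}\label{allornone}
Either every presolution of $\F$ is a solution, or none is. Given one presolution, we can decide in polynomial time which is the case.
\end{lemma}
\begin{proof}
Every presolution has $|D|-\nu$ elements, so the first statement follows from~\eqref{dim}. The second follows from Theorem~\ref{buch} by linear algebra.
\end{proof}

Now let $e\ge1$, and let $H$ be a set of non-empty sums of distinct terms of degree $e$, with pairwise disjoint supports. A \emph{selection} of $H$ is a set $R$ formed by choosing one term from each polynomial of $H$. A term $v\in\T_{e+1}$ is \emph{covered} by a set of terms if that set contains $\ch(v)$. A selection is \emph{admissible} if it covers no term.

\begin{lemma}\label{selection}
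The solutions of $\F=H\cup\T_{e+1}$ are exactly the sets $\T_{\le e}\setminus R$, where $R$ is an admissible selection of $H$.
\end{lemma}
\begin{proof}
Here $D=\T_{\le e+1}$. Conditions (C4) and (C5) say that $\oi=\T_{\le e}\setminus R$ for a selection $R$. Such a set satisfies (C1) and (C2), and it satisfies (C3) exactly when $R$ is admissible. Finally $\dim P/\langle\F\rangle=|\T_{\le e}|-|H|=|\oi|$, so~\eqref{dim} applies.
\end{proof}

\subsection{Algorithms for BBD}

Membership of BBD in NP was proved in~\cite{AD10}. It also follows from the lemmas above, which let us test any candidate $\oi\subseteq D$ in polynomial time. For the same reason, counting solutions is in \#P.

Conditions (C1)--(C5) form a CNF formula $\Phi$ of polynomial size in the Boolean variables ``$t\in\oi$'', for $t\in D$. Condition (C3) gives a clause with $|\ch(t)|$ literals for each $t\ne1$. Condition (C4) gives, for each polynomial, one clause with a literal for each of its terms, together with clauses of two literals. All remaining clauses have at most two literals.

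\begin{theorem}\label{algorithms}
\leavevmode
\begin{enumerate}
\item[(a)] Solutions can be counted in polynomial time if $n=1$, or $s=1$, or $d\le2$, or both $n$ and $d$ are finite.
\item[(b)] $\BBD(2,\infty,2)$ is in P.
\item[(c)] Solutions can always be counted in time $2^\nu L^{O(1)}$. For fixed finite $d$ they can be counted in time $2^{O(\nu^{1-1/d})}L^{O(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The case $n=1$ was settled above. If $s=1$, the only candidate is $D\setminus\Supp(\F)$. If $d\le2$, then (C1)--(C3) leave only the candidate $\{1\}\cup\{x_i:x_i^2\in D\}$. If $n$ and $d$ are finite, then $|D|$ is bounded.

(b) Here $\Phi$ is a 2-SAT instance. Solve it and apply Lemma~\ref{allornone}.

(c) The border of a presolution meets each $x_1$-column in a non-empty final segment. The lengths of these segments determine the presolution, and they form a sequence of positive integers with sum $\nu$. We test each of the at most $2^{\nu-1}$ such sequences.

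Now fix $d$. By (a) we may assume $N\ge2d$. Suppose that a presolution exists. Each term of $D^\circ$ has $N$ parents in $D$, and each term of $D$ has at most $d$ children. Hence $N|D^\circ|\le d|D|\le d(|D^\circ|+\nu)$, which gives
\begin{equation}\label{interior}
|D^\circ|\le 2d\nu/N.
\end{equation}
Also $|D^\circ|\le|\T_{\le d-1}|\le(2N)^{d-1}$. Therefore
\[
|D^\circ|^d\le(2d\nu/N)^{d-1}(2N)^{d-1}=(4d\nu)^{d-1}.
\]
If this inequality fails there is no solution. Otherwise we test all subsets of $D^\circ$.
\end{proof}

For binomials of degree three there is a slightly faster algorithm. It uses the following consequence of Szemer\'edi's regularity lemma, known as the triangle-free lemma.

\begin{theorem}[see {\cite[Theorem 1.6]{FZ}}]\label{tfl}
For every $\varepsilon>0$ there is a $\kappa$ with the following property. For every triangle-free graph $G$ on $N$ vertices there are a triangle-free graph $\Gamma$ on at most $\kappa$ vertices and a map $V(G)\to V(\Gamma)$ that sends all but at most $\varepsilon N^2$ edges of $G$ to edges of $\Gamma$.
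\end{theorem}

\begin{theorem}\label{cubic}
For every $\delta>0$, $\BBD(\infty,3,2)$ can be decided in time $2^{\delta\nu^{2/3}}L^{O(1)}$.
\end{theorem}
\begin{proof}
We may assume $N\ge6$. If $N\ge6\nu^{1/3}/\delta$, then by~\eqref{interior} we either reject or test at most $2^{\delta\nu^{2/3}}$ subsets of $D^\circ$. So assume $N<6\nu^{1/3}/\delta$.

For a presolution $\oi$, let $G$ be the graph on $[N]$ whose edges are the pairs $\{i,j\}$, $i\neq j$, with $x_ix_j\in D^\circ\setminus\oi$. A triangle of $G$ would give a term of $D$ with no child in $\oi$. Hence $G$ is triangle-free.

Fix a small $\varepsilon>0$ and take $\kappa$ from Theorem~\ref{tfl}. The algorithm runs through all triangle-free graphs $\Gamma$ on $[\kappa]$, all maps $\phi:[N]\to[\kappa]$, and all sets $E$ of at most $\varepsilon N^2$ pairs. For every pair $\{i,j\}$ that $\phi$ does not send to an edge of $\Gamma$, it fixes a variable of $\Phi$ by the rule
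\[
x_ix_j\in\oi\quad\Longleftrightarrow\quad x_ix_j\in D^\circ\text{ and }\{i,j\}\notin E.
\]
The only clauses of $\Phi$ with more than two literals come from (C3) for squarefree cubic terms. As $\Gamma$ is triangle-free, each of them contains a fixed variable. What remains is a 2-SAT instance, which we solve.

By Theorem~\ref{tfl}, each presolution agrees with one of the choices: take for $E$ the edges of $G$ that are not sent to edges. So we find a presolution if there is one, and we finish with Lemma~\ref{allornone}. The number of choices is at most $2^{\kappa^2}\kappa^N2^{\mathrm{ent}(\varepsilon)N^2}$, where $\mathrm{ent}$ is the binary entropy function. This is $O(2^{\delta\nu^{2/3}})$ if $\varepsilon\le1/2$ and $\mathrm{ent}(\varepsilon)\le\delta^3/72$.
\end{proof}

\subsection{Reduction}\label{reduction}

We first split the variables of $\I$ along cycles of implications, as in Tovey~\cite{Tov}. If a variable $X$ has $q$ occurrences, introduce new variables $X_1,\dots,X_{2q}$. Use $X_{2i}$ in place of $X$ in the $i$-th occurrence, and add the clauses $\overline{X}_j\vee X_{j+1}$ for all $j$ modulo $2q$. We call the added clauses \emph{links}. The resulting formula $\I'$ has as many satisfying assignments as $\I$.

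Each literal lies in exactly one link, and each link has one literal of even index and one of odd index. This gives two properties.
\begin{enumerate}
\item[(S1)] Each variable of $\I'$ occurs with both signs, and at most three times in all.
\item[(S2)] The clauses of $\I'$ split into at most $4m$ \emph{blocks}, and each literal occurs in exactly one block. A block is either a single link $a_1\vee b_1$, or has the form
\[
(a_1\vee\dots\vee a_j)\wedge(a_1\vee b_1)\wedge\dots\wedge(a_j\vee b_j),\qquad j\in\{2,3\},
\]
with $2j$ distinct literals.
\end{enumerate}
We give six constructions, R1 to R6. Each produces a set $H$ in some degree $e$, and the BBD instance is $\F=H\cup\T_{e+1}$.

\medskip\noindent\textbf{Trinomials.}
Number the occurrences of literals in $\I'$ by $1,\dots,p$, so that $p\le15m$. Join two occurrences if their literals are complementary. By (S1) the resulting graph is a disjoint union of paths, and we orient each path from one end to the other. Given $3p$ distinct terms $t_o^-,t_o,t_o^+$, for $o\in[p]$, let $H_0$ consist of
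\begin{itemize}
\item a \emph{clause polynomial} $\sum_{o\in C}t_o$ for each clause $C$ of $\I'$;
\item a \emph{wire} $t_o^++t_{o'}^-$ for each arc $o\to o'$.
\end{itemize}
These polynomials have disjoint supports. We choose the terms in two ways.

\begin{enumerate}
\item[\textbf{R1.}] In $\mathbb{F}[x,y]$ put $\tau_j=x^jy^{e-j}$. Take $e=6p+4$, $H=H_0$ and
\[
(t_o^-,t_o,t_o^+)=(\tau_{6o-1},\tau_{6o},\tau_{6o+1}).
\]
\item[\textbf{R2.}] Take $e=2$, $q=\lceil\sqrt p\,\rceil$ and indeterminates $x_i,x_i',x_i'',z_i$ for $i\in[q]$. Give each occurrence $o$ its own pair $(i,j)\in[q]^2$, and put
\[
(t_o^-,t_o,t_o^+)=(x_iz_j,\ x_i'z_j,\ x_i''z_j).
\]
Let $H=H_0\cup\{x_ix_i',\ x_i'x_i'':i\in[q]\}$.
\end{enumerate}

\medskip\noindent\textbf{Binomials.}
Here we assign distinct terms $t(a)\in\T_e$ to the literals $a$ of $\I'$, choose a set $W\subset\T_e$ of further terms, and put
\[
H=\{t(X)+t(\overline X):X\text{ a variable of }\I'\}\cup W.
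\]
\begin{enumerate}
\item[\textbf{R3.}] Suppose that all clauses of $\I$ have two literals. In $\mathbb{F}[x,y]$ take $e=20m$ and $W=\emptyset$. List the literals of the $i$-th block in the order $b_1,a_1,a_2,b_2$, or $b_1,a_1$ for a single link. Assign them the consecutive terms $\tau_{5i-4},\tau_{5i-3},\dots$.
\end{enumerate}

The other three constructions follow a common pattern.

\begin{mydef}
A \emph{frame} consists of pairwise disjoint subsets of $\T_e$: a set $W_0$, and some nine-element sets $\{A_i,B_i,E_i:i=1,2,3\}$ called \emph{gadgets}. We require that, as $v$ runs over the terms covered by the union of these subsets, the sets $\ch(v)\setminus W_0$ are exactly the triples $\{A_1,A_2,A_3\}$ and $\{A_i,B_i,E_i\}$ of the gadgets.
\end{mydef}

Given a frame with at least $4m$ gadgets, give each block its own gadget and start with $W=W_0$. For each link $a_i\vee b_i$ of the block, put $t(a_i)=A_i$ and $t(b_i)=B_i$, and add $E_i$ to $W$. If the block has $j=2$ in (S2), also add $A_3$ to $W$. We use the following frames.

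\begin{enumerate}
\item[\textbf{R4.}] In $\mathbb{F}[x,y,z]$ take $q=\lceil2\sqrt m\,\rceil$, $e=10q+4$ and $W_0=\emptyset$. There is one gadget for each $(i,j)\in[q]^2$, with \emph{centre} $(5i,\,5j,\,e+1-5i-5j)$. The exponent vectors of its terms are the centre plus the following offsets.
\[
\begin{array}{lll}
A_1:(-1,0,0)&B_1:(-2,1,0)&E_1:(-1,1,-1)\\
A_2:(0,-1,0)&B_2:(0,-2,1)&E_2:(-1,-1,1)\\
A_3:(0,0,-1)&B_3:(1,0,-2)&E_3:(1,-1,-1)
\end{array}
\]
\end{enumerate}

For bounded degree we use the packing method of Ruzsa and Szemer\'edi~\cite{RS}, with Behrend's spheres~\cite{Beh}. The \emph{sun} is the graph on $\{0,\dots,5\}$ formed by the triangles $012$, $123$, $024$ and $015$. It has no other triangle and no $K_4$. Label the edges of $012$ by $A_1,A_2,A_3$, and label the other two edges of the outer triangle on $A_i$ by $B_i,E_i$.

Let $\eta\ge1$ and $\Sigma\subseteq[q]^\eta$. Take indeterminates $x_{c,\gamma}$ for $0\le c\le5$ and $\gamma\in[6q]^\eta$. For each $(\alpha,\beta)\in[q]^\eta\times\Sigma$, form a \emph{copy} of the sun by placing its vertex $c$ at $x_{c,\alpha+c\beta}$. Any two vertices of a copy determine $(\alpha,\beta)$, so the copies are edge-disjoint. We identify an edge or a triangle with the product of its vertices.

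\begin{enumerate}
\item[\textbf{R5.}] Fix $\eta\ge2$ and take $e=2$. Let $\Sigma$ be a largest subset of $[q]^\eta$ on which the Euclidean norm is constant, so that $|\Sigma|\ge q^{\eta-2}/\eta$. The gadgets are the edge sets of the copies, and $W_0=\emptyset$. There are at least $q^{2\eta-2}/\eta$ gadgets.
\item[\textbf{R6.}] Fix $d\ge4$. Take $e=d-1$, $\eta=1$, $\Sigma=[q]$, and further indeterminates $z_1,\dots,z_q$. A gadget is the edge set of a copy multiplied by a term of degree $d-3$ in the $z_i$. The set $W_0$ consists of all products of a triangle of a copy with a term of degree $d-4$ in the $z_i$. There are at least $q^{d-1}/(d-3)!$ gadgets.
\end{enumerate}
In R5 and R6 we take the least $q$ for which the stated bound is at least $4m$.

All six constructions run in polynomial time. Since $\nu\le|\T_e|+|\T_{e+1}|$, their parameters are as follows.
\begin{equation}\label{sizes}
\begin{array}{c|c|l@{\qquad}c|c|l}
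&(n,d,s)&\nu&&(n,d,s)&\nu\\ \hline
\text{R1}&(2,\infty,3)&O(m)&\text{R4}&(3,\infty,2)&O(m)\\
\text{R2}&(\infty,3,3)&O(m^{3/2})&\text{R5}&(\infty,3,2)&O(m^{3\eta/(2\eta-2)})\\
\text{R3}&(2,\infty,2)&O(m)&\text{R6}&(\infty,d,2)&O(m^{d/(d-1)})
\end{array}
\end{equation}

\subsection{Correctness of reduction}

We use two simple observations. First, in two indeterminates, a subset of $\T_e$ that avoids $\tau_0$ and $\tau_e$ covers a term exactly when it contains two consecutive terms $\tau_j,\tau_{j+1}$. Second, a term of degree at least $3$ whose children are all squarefree is itself squarefree.

\begin{lemma}\label{trinomials}
In R1 and R2, the set $H$ has an admissible selection if and only if $\I$ is satisfiable.
\end{lemma}
\begin{proof}
In both cases a selection is admissible exactly when it contains none of the pairs $\{t_o^-,t_o\}$ and $\{t_o,t_o^+\}$. For R1 this is the first observation. For R2, the second observation shows that the covered terms are the triangles of the graph formed by the selected terms. In this graph the $z_j$ are pairwise non-adjacent, and the other vertices induce the disjoint paths $x_i,x_i',x_i''$. So a triangle consists of an edge of one of these paths and one of the stated pairs.

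Suppose that a term has been chosen from each clause polynomial. A term can be chosen from the wire of $o\to o'$ without creating such a pair exactly when $t_o$ and $t_{o'}$ are not both chosen. Different wires do not interact. Thus an admissible selection exists exactly when one can choose a literal from each clause of $\I'$ with no two chosen literals complementary. This is equivalent to satisfiability.
\end{proof}

\begin{lemma}\label{frames}
The families in R4, R5 and R6 are frames.
\end{lemma}
\begin{proof}
\textit{Case R4.} All offsets have entries between $-2$ and $1$. Terms of different gadgets therefore differ by at least $2$ in some exponent, so they are distinct and have no common parent. A covered term $v$ is divisible by $xyz$, and its three children lie in one gadget. Each entry of the offset of $v$ is unchanged in one child and lowered by $1$ in another, so it lies in $\{-1,0,1\}$. The entries have sum $0$.

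The offset $(0,0,0)$ gives the triple $\{A_1,A_2,A_3\}$. The cyclic shifts of $(-1,1,0)$ give the triples $\{A_i,B_i,E_i\}$. The cyclic shifts of $(1,-1,0)$ are not covered, because no cyclic shift of $(1,-2,0)$ occurs in the gadget.

\smallskip\noindent\textit{Case R5.} The covered terms are the triangles of the union of the copies. We must show that each lies in one copy. Its vertices have first indices $c_1<c_2<c_3$. Let the edge between its $i$-th and $j$-th vertices belong to the copy $(\alpha_{ij},\beta_{ij})$. Comparing second indices gives
\[
(c_2-c_1)\beta_{12}+(c_3-c_2)\beta_{23}=(c_3-c_1)\beta_{13}.
\]
Thus $\beta_{13}$ is a convex combination of $\beta_{12}$ and $\beta_{23}$ with positive weights. The three vectors lie on a sphere, so they are equal. Since any two of the edges share a vertex, the $\alpha_{ij}$ are equal too.

\smallskip\noindent\textit{Case R6.} Write a covered term as $v=uw$, where $u$ is a term in the $x_{c,\gamma}$ and $w$ is a term in the $z_i$. Every term of the family has degree $2$ or $3$ in the $x_{c,\gamma}$. So $u\ne1$, and dividing $v$ by an indeterminate of $u$ shows that $\deg u\in\{3,4\}$.

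Suppose $\deg u=4$. Then every child of $u$ is a triangle of a copy, and $u$ is squarefree. Its four children share edges pairwise, so they belong to the same copy. This is impossible, as the sun has no $K_4$.

Hence $\deg u=3$ and $w\ne1$. Dividing $v$ by an indeterminate of $w$ must give a term of $W_0$, so $u$ is a triangle of a copy. Conversely, every such product $uw$ of degree $d$ is covered. Its children outside $W_0$ are the three edges of $u$ multiplied by $w$.
\end{proof}

\begin{lemma}\label{binomials}
In R3--R6, the admissible selections of $H$ are in bijection with the satisfying assignments of $\I$.
\end{lemma}
\begin{proof}
Associate with an assignment to $\I'$ the selection $W\cup\{t(a):a\text{ is false}\}$. This is a bijection between assignments and selections. As $v$ runs over the terms covered by $\Supp(H)$, the sets $\ch(v)\setminus W$ are exactly the sets $\{t(a):a\in C\}$, where $C$ is a clause of $\I'$. For R3 this follows from the first observation. For R4--R6 it follows from Lemma~\ref{frames}, since a triple containing an unused term of a gadget is not contained in $\Supp(H)$. So a selection covers a term exactly when the assignment falsifies a clause.
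\end{proof}

We can now prove the classification. Let $n,d,s\in\{1,2,\dots\}\cup\{\infty\}$, and put $1/\infty=0$. Call $(n,d,s)$ \emph{hard} if it is componentwise at least one of
\[
(2,\infty,3),\qquad(3,\infty,2),\qquad(\infty,3,2).
\]

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] $\BBD(n,d,s)$ is NP-complete if $(n,d,s)$ is hard, and is in P otherwise.
\item[(b)] Counting solutions is \#P-complete if $(n,d,s)$ is hard or equals $(2,\infty,2)$. Otherwise it can be done in polynomial time.
\item[(c)] Let $(n,d,s)$ be hard and different from $(\infty,3,2)$. Then $\BBD(n,d,s)$ can be decided in time $2^{O(\nu^{1-1/d})}L^{O(1)}$. Under ETH there is a $\delta>0$ for which it cannot be decided in time $2^{\delta\nu^{1-1/d}}L^{O(1)}$.
\item[(d)] $\BBD(\infty,3,2)$ can be decided in time $2^{\delta\nu^{2/3}}L^{O(1)}$ for every $\delta>0$. Under ETH it cannot be decided in time $2^{O(\nu^{2/3-\varepsilon})}L^{O(1)}$ for any $\varepsilon>0$.
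\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $n\ge2$, $d\ge3$, $s\ge2$, and that $n$ or $d$ is infinite. If $n=\infty$, the triple is hard. If $d=\infty$, it is hard unless $n=s=2$. So every triple that is not hard falls under Theorem~\ref{algorithms}(a) or equals $(2,\infty,2)$. All the upper bounds now follow from Theorems~\ref{algorithms} and~\ref{cubic}.

By Lemmas~\ref{selection}, \ref{trinomials} and~\ref{binomials}, each of the six instances has a solution exactly when $\I$ is satisfiable. Moreover, R3--R6 preserve the number of solutions. The hardness in (a) follows from R1, R4 and R5. The hardness in (b) follows from R3 and R5.

For (c), use R1 or R4 if $d=\infty$, use R6 if $4\le d<\infty$, and use R2 if $d=3$. In each case $\nu^{1-1/d}=O(m)$ by~\eqref{sizes}, and $L$ is polynomial in $m$. An algorithm with sufficiently small $\delta$ would thus contradict ETH.

For (d), use R5 with $\eta$ so large that $(\frac23-\varepsilon)\frac{3\eta}{2\eta-2}<1$. Then $\nu^{2/3-\varepsilon}=o(m)$.
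\end{proof}

\subsection{Radical ideals}

All the ideals constructed so far vanish only at the origin, whereas border bases are often applied to finite sets of distinct points. We now deform the instance R1 to such a set. Deforming an ideal of codimension two through its Hilbert--Burch matrix is a classical method~\cite{Sch}. Here the deformation must also keep the terms that encode $\I$ out of all other polynomials, and it must be found in deterministic polynomial time.

We use the Hilbert--Burch theorem~\cite[Theorem 20.15]{Eis} in the following form. Let $g$ be a row of $r+1$ forms that generate a proper ideal of finite codimension in $\mathbb{Q}[x,y]$. Then the syzygies of $g$ form a graded free module of rank $r$. If the columns of $M$ are a homogeneous basis of this module, then the row of signed maximal minors of $M$ is a non-zero constant multiple of $g$.

\begin{theorem}\label{radical}
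BBD is NP-hard for sets $\F\subset\mathbb{Q}[x,y]$ that generate the vanishing ideal of a finite set of distinct points of $\mathbb{C}^2$. Under ETH it cannot be decided on these inputs in time $2^{o(\nu)}L^{O(1)}$.
\end{theorem}
\begin{proof}
Let $k_0=|H_0|$, so that $k_0\le2p$. Put
\[
\ell=6p+8-2k_0,\qquad e=6p+6+4\ell,\qquad k=k_0+2\ell,\qquad r=k+\ell-1.
\]
Then $\ell\ge8$ and $2k+\ell=e+2=|\T_{e+1}|$. Form $H_0$ as in R1, but with this value of $e$. Let $H=\{h_1,\dots,h_k\}$ consist of $H_0$ and the terms
\[
\rho_j=\tau_{6p+2+4j},\qquad\rho_j'=\tau_{6p+4+4j},\qquad j\in[\ell].
\]
Note that $x^2\rho_j=y^2\rho_j'$. The new terms differ from $\tau_0$ and $\tau_e$, and none is consecutive to another term of $\Supp(H)$. As in Lemma~\ref{trinomials}, $H$ has an admissible selection exactly when $\I$ is satisfiable.

Call a term of $\T_e$ \emph{free} if it is not in $\Supp(H_0)$. Let $U$ be the span of the terms $w\in\T_{e-1}$ for which both $xw$ and $yw$ are free.

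\claim{1}{There are terms $u_j=x^2w_j-y^2w_j'$, with $w_j,w_j'\in U$ and $j\in[\ell]$, which together with the $2k$ polynomials $xh_i,yh_i$ form a basis of the forms of degree $e+1$.}
For a wire $h=t_o^++t_{o'}^-$, the term $xt_o^+$ occurs in $xh$ and in no other of the $2k$ polynomials, because its other child $\tau_{6o+2}$ is not in $\Supp(H)$. Likewise $yt_{o'}^-$ occurs only in $yh$. The polynomials $xh_i,yh_i$ for which $h_i$ is not a wire have disjoint supports. So the $2k$ polynomials are linearly independent.

A term of degree $e+1$ with no free child equals $xt_{o'}^-$ or $yt_o^+$ for some wire $h$. It is then $xh-xt_o^+$ or $yh-yt_{o'}^-$, and the subtracted term has a free child. Hence the basis can be completed by $\ell$ terms that each have a free child.

Every maximal run $\tau_a,\dots,\tau_b$ of free terms has $b\ge a+2$. The space $U$ contains $x^cy^{e-1-c}$ for $a\le c\le b-1$. Multiplying these terms by $y^2$ and by $x^2$ gives every $x$-exponent from $a$ to $b+1$, that is, every parent of the run. So each term with a free child lies in $x^2U+y^2U$. This proves the claim.

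\medskip
Let $g=(h_1,\dots,h_k,u_1,\dots,u_\ell)$. Its entries generate $J=\langle H\cup\T_{e+1}\rangle$. The Hilbert series of $P/J$ is
\[
\sum_{i<e}(i+1)z^i+(e+1-k)z^e=\frac{1-kz^e-\ell z^{e+1}+rz^{e+2}}{(1-z)^2}.
\]
It follows that the free module of syzygies of $g$ is generated in degree $e+2$. By linear algebra we find an $(r+1)\times r$ matrix $M$ whose columns are a basis of it. The first $k$ rows of $M$ consist of quadratic forms, and the last $\ell$ rows of linear forms. We take as the last $\ell$ columns the linearly independent syzygies $x^2\rho_j-y^2\rho_j'=0$. After scaling the first column, the row of signed maximal minors of $M$ is $g$.

Let $g'$ be the row with $w_j$ in the position of $\rho_j$, with $w_j'$ in the position of $\rho_j'$, and with zeros elsewhere. The entries of $g'M$ are forms of degree $e+1$. By Claim 1 there is a unique matrix $M'$, with linear forms in the first $k$ rows and constants in the last $\ell$ rows, such that
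\[
gM'=-g'M.
\]
The last $\ell$ entries of $g'M$ are $u_1,\dots,u_\ell$. Hence the lower right $\ell\times\ell$ block of $M+M'$ is minus the identity matrix.

For a constant $k\times(k-1)$ matrix $Y$, put
\[
M_Y=M+M'+\begin{pmatrix}Y&0\\0&0\end{pmatrix}.
\]
Let $G=(G_1,\dots,G_{r+1})$ be its row of signed maximal minors, and let $\ideal_Y$ be the ideal they generate. We allow complex $Y$, in which case $P$ denotes $\mathbb{C}[x,y]$.

\claim{2}{We have $G_i=g_i+g_i'+(\text{terms of degree at most }\deg g_i-2)$. For every selection $R$ of $H$, admissible or not, $\T_{\le e}\setminus R$ is a basis of $P/\ideal_Y$.}
The highest homogeneous part of $G_i$ is $g_i$. Let $g_i''$ be its part of degree $\deg g_i-1$. The part of degree $e+1$ of the identity $GM_Y=0$ is $g''M+gM'=0$. Thus $(g''-g')M=0$. The matrix $M$ has rank $r$ and the entries of $g$ have no common factor, so $g''-g'$ is a polynomial multiple of $g$. By degrees it is zero.

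Next write a non-zero $f\in\ideal_Y$ as $f=Ga$, with a column $a$ of polynomials for which $\lambda=\max_i\deg(a_iG_i)$ is least. Suppose $\lambda>\deg f$. Then the parts of the $a_i$ of degree $\lambda-\deg g_i$ form a syzygy of $g$, which equals $Mv$ for a homogeneous column $v$. Replacing $a$ by $a-M_Yv$ lowers $\lambda$, a contradiction. So the highest homogeneous part of $f$ lies in $J$, and $J$ is the ideal of highest homogeneous parts of $\ideal_Y$. The basis $\T_{\le e}\setminus R$ of $P/J$ is therefore also a basis of $P/\ideal_Y$. This proves the claim.

\medskip
For $u\in\T_{e+1}$, use Claim 1 to write $u=\sum a_ig_i$, with linear forms $a_i$ for $i\le k$ and constants $a_i$ for $i>k$. The part of degree $e$ of $\sum a_iG_i$ is $\sum a_ig_i'$. It lies in $xU+yU$, so it contains only free terms. We remove the terms $\rho_j,\rho_j'$ from it by subtracting constant multiples of the corresponding $G_i$. This gives a polynomial
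\[
f_u=u+(\text{a combination of terms in }\T_{\le e}\setminus\Supp(H))\in\ideal_Y.
\]
All multipliers used here are independent of $Y$. Define
\[
\F_Y=\{G_1,\dots,G_k\}\cup\{f_u:u\in\T_{e+1}\}.
\]
Since $f_{u_j}=G_{k+j}$, this set generates $\ideal_Y$.

\claim{3}{For every $Y$, the set $\F_Y$ has a solution if and only if $\I$ is satisfiable.}
Here $D=\T_{\le e+1}$. If $R$ is an admissible selection, then $\T_{\le e}\setminus R$ satisfies (C1)--(C5), and it is a solution by Claim 2.

Conversely, let $\oi$ be a solution. By (C2), $\oi\subseteq\T_{\le e}$. If a term $t$ of degree less than $e$ were outside $\oi$, then both children of $xyt\in D$ would be outside $\oi$, contrary to (C3). So $\oi=\T_{\le e}\setminus R$ with $R\subseteq\T_e$. By (C4), no $f_u$ has a term in $R$, and each $h_i$ has exactly one. By (C5), $R$ contains nothing else. Thus $R$ is a selection, and it is admissible by (C3). This proves the claim.

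\medskip
It remains to find a rational $Y$ for which $\ideal_Y$ is radical. Fix any selection, and let $\mathcal{B}$ be the basis of $P/\ideal_Y$ given by Claim 2. The entries of the matrices of multiplication by $x$ and $y$ in this basis are $0$, $1$, or negatives of coefficients of $\F_Y$. So they are polynomials of degree less than $k$ in the entries of $Y$.

For $i=0,1,2$, let $Z_i$ be the $k\times(k-1)$ matrix with ones in the positions $(j+i,j)$ and zeros elsewhere. Let $\mathbf a(\lambda)=(1,\lambda,\dots,\lambda^{k-1})^T$ and $\mathbf b(\lambda)=(1,\lambda,\dots,\lambda^{k-2})$. Consider the family with eight parameters
\[
Y(\theta)=\theta_0Z_0+\theta_1Z_1+\theta_2Z_2+\bigl(\theta_3\mathbf a(\theta_5)+\theta_4\mathbf a(\theta_6)\bigr)\mathbf b(\theta_7).
\]

\claim{4}{The ideal $\ideal_{Y(\theta)}$ is radical for some $\theta\in\mathbb{C}^8$.}
Eliminate the lower right block of $M_Y$ by row and column operations. This shows that $\ideal_Y$ is generated by the maximal minors of $Q+Y$, where $Q$ is a $k\times(k-1)$ polynomial matrix independent of $Y$.

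Every non-trivial combination of $Z_0,Z_1,Z_2$ has rank at least $k-2$. Indeed, if $Z_i$ is the first with non-zero coefficient, then rows $i+1,\dots,i+k-2$ and columns $1,\dots,k-2$ form an invertible triangular matrix. For a point $\pi\in\mathbb{C}^2$, consider the algebraic set of triples $(\theta_0,\theta_1,\theta_2)$ with
\[
\operatorname{rank}\bigl(Q(\pi)+\theta_0Z_0+\theta_1Z_1+\theta_2Z_2\bigr)\le k-3.
\]
This set is finite. Otherwise it is unbounded, and dividing by the norm of the triple and passing to a limit gives a non-trivial combination of rank at most $k-3$. So the pairs consisting of a point and such a triple form an algebraic set of dimension at most $2$, whose projection cannot be all of $\mathbb{C}^3$. Fix $\theta_0,\theta_1,\theta_2$ outside the projection. Then $Q_0=Q+\theta_0Z_0+\theta_1Z_1+\theta_2Z_2$ has rank at least $k-2$ everywhere.

By Claim 2, the set $\Pi$ of points where the rank equals $k-2$ is finite and non-empty. A proper subspace contains $\mathbf a(\lambda)$ for only finitely many $\lambda$, and the same holds for $\mathbf b(\lambda)$. So we can fix $\theta_5,\theta_6,\theta_7$ such that, for every $\pi\in\Pi$,
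\begin{itemize}
\item $\mathbf a(\theta_5)$ and $\mathbf a(\theta_6)$ span a complement of the image of $Q_0(\pi)$;
\item $\mathbf b(\theta_7)$ does not vanish on the one-dimensional kernel of $Q_0(\pi)$.
\end{itemize}
After constant changes of bases, the last summand of $Y(\theta)$ adds $\theta_3$ and $\theta_4$ to the entries $(1,1)$ and $(2,1)$ of $Q_0$. Let $\Delta$ be the minor obtained by deleting the first two rows and the first column. The two conditions above give $\Delta(\pi)\neq0$ for all $\pi\in\Pi$.

The determinant of multiplication by $\Delta$ on $P/\ideal_{Y(\theta)}$ is thus a polynomial in $(\theta_3,\theta_4)$ that does not vanish at $(0,0)$. So for general $(\theta_3,\theta_4)$, all zeros of $\ideal_{Y(\theta)}$ lie in $\Omega=\{\Delta\ne0\}$. On $\Omega$ we may eliminate the block with determinant $\Delta$. The ideal is then generated by $\varphi_1+\theta_3$ and $\varphi_2+\theta_4$, where $\varphi_1,\varphi_2$ are regular functions on $\Omega$ independent of $\theta_3,\theta_4$. By generic smoothness in characteristic zero, a general fibre of $(\varphi_1,\varphi_2):\Omega\to\mathbb{C}^2$ is reduced. This proves the claim.

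\medskip
A finite-dimensional commutative algebra in characteristic zero is reduced exactly when its trace form is non-degenerate. So $\ideal_{Y(\theta)}$ is radical exactly when
\[
\operatorname{disc}(\theta)=\det\bigl(\operatorname{Tr}(tt')\bigr)_{t,t'\in\mathcal{B}}\ne0,
\]
where $\operatorname{Tr}$ is the trace of multiplication on $P/\ideal_{Y(\theta)}$. The entries of $Y(\theta)$ have degree at most $2k$. Hence $\operatorname{disc}$ is a polynomial of degree at most $K=4ek^2|\mathcal{B}|$, and $K=m^{O(1)}$. By Claim 4 it is not the zero polynomial, so it is non-zero at some point of $\{0,\dots,K\}^8$.

We try all points of this grid. Each trial takes polynomial time, since it involves only rational linear algebra and determinants of bivariate polynomial matrices, which can be computed by interpolation. We output $\F_{Y(\theta)}$ for the first $\theta$ with $\operatorname{disc}(\theta)\ne0$. This set generates the ideal of $|\mathcal{B}|$ distinct points, and it has $\nu=k+e+2=O(m)$ elements. Claim 3 now gives both assertions of the theorem.
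\end{proof}

\section{Conclusion}

We have classified border basis detection and its counting version by the number of indeterminates, the degree and the number of terms. In each hard case we found the optimal exponent of the running time under ETH. The problem remains NP-hard for ideals of distinct points in the plane. That last reduction does not bound the number of terms and does not make the points rational, and we leave both refinements open.

\end{document}
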